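# Viscous heating and the absence of contact in three-dimensional fluid–plate interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two incompressible Navier–Stokes–Fourier fluids with temperature-dependent viscosities fill a three-dimensional layer. They are separated by an undamped, heat-conducting, non-linear Koiter plate. If the elastic energy contains a strain-gradient term, however small, we prove that no weak solution reaches a wall in finite time, and that weak solutions exist globally for all finite-energy data. Without that term, contact requires unbounded curvature. The Vogel–Fulcher–Tammann law is covered with no restriction on the viscosity contrast. A variable viscosity destroys the cancellation behind the known no-contact theorems. We compensate for this with a renormalised heat inequality, weighted by the inverse width of the gap.

## 1. Introduction

Mitra and Schwarzacher [MS] constructed weak solutions for two heat-conducting fluids separated by a non-linear Koiter shell. Their solutions exist until the geometry degenerates. This article asks whether such a degeneracy happens. We work in the flat periodic configuration, where the only possible degeneracy is contact with a wall.

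Let $\Gamma=\mathbb R^2/\mathbb Z^2$ and $\Omega=\Gamma\times(0,1)$, with points $(x,z)$. Vectors are written $u=(u',u_3)$. The plate is the graph $\Sigma_h$ of $h(t,\cdot):\Gamma\to(0,1)$, with normal $\nu_h=(-\nabla h,1)$. The fluids occupy $\Omega^1=\{z<h\}$ and $\Omega^2=\{z>h\}$, and the two gaps have widths
$$h_1=h,\qquad h_2=1-h .$$
With $Du=\frac12(\nabla u+\nabla u^T)$ and $\mathbb T_i=2\mu_i(\theta_i)Du-p_i\mathbb I$, the system reads
$$\partial_tu+\operatorname{div}(u\otimes u)=\operatorname{div}\mathbb T_i,\qquad \operatorname{div}u=0\quad\text{in }\Omega^i,\tag{1.1}$$
$$c_i(\partial_t\theta_i+u\cdot\nabla\theta_i)-k_i\Delta\theta_i=2\mu_i(\theta_i)|Du|^2\quad\text{in }\Omega^i,\tag{1.2}$$
$$\partial_{tt}h+DK_\kappa(h)=e_3\cdot(\mathbb T_2-\mathbb T_1)\nu_h\quad\text{on }\Gamma,\tag{1.3}$$
$$u=\partial_th\,e_3,\qquad k_1\partial_\nu\theta_1=k_2\partial_\nu\theta_2=\lambda(\theta_2-\theta_1)\quad\text{on }\Sigma_h,\tag{1.4}$$
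$$u=0,\qquad\partial_z\theta_i=0\quad\text{on }\partial\Omega.\tag{1.5}$$
Here $c_i,k_i>0$, $\lambda\in[0,\infty)$, and $\partial_\nu$ is the derivative along $\nu_h/|\nu_h|$. The elastic energy is
$$K_\kappa(h)=\int_\Gamma\Big(\frac\beta4|\nabla h|^4+\frac\alpha2|\Delta h|^2+\frac\kappa2|\nabla^3h|^2\Big),\qquad \alpha>0,\quad\beta,\kappa\ge0.\tag{1.6}$$
For $\kappa=0$ this is the non-linear Koiter energy of [MS, MuS] over a flat reference surface. The last term is the strain-gradient correction of plate theory [PB].

The temperatures will stay above a constant $\gamma>0$. We assume that $\mu_i$ is continuous and positive on $[\gamma,\infty)$, and that for some $\bar\mu_i>0$ and $a\in(0,1]$
$$|\mu_i(\theta)-\bar\mu_i|^2\le C\theta^{-1-a}\qquad(\theta\ge\gamma).\tag{1.7}$$
In particular $\mu_i$ lies between two positive constants. The Vogel–Fulcher–Tammann law $\mu_i(\theta)=\bar\mu_i\exp(B_i/(\theta-\gamma_i))$ with $\gamma_i<\gamma$, used in [MS], satisfies (1.7) with $a=1$.

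### 1.1. Bounded energy weak solutions and the main results

Put $(n,X_\kappa)=(3,H^3(\Gamma))$ if $\kappa>0$, and $(n,X_\kappa)=(2,W^{2,\infty}(\Gamma))$ if $\kappa=0$.

We describe test functions on the fixed domain $\hat\Omega=\Gamma\times(0,2)$. Set
$$Z(x,s)=sh_1\ \ (s\le1),\qquad Z(x,s)=1-(2-s)h_2\ \ (s\ge1),\qquad J=\partial_sZ,$$
and write $\hat f(x,s)=f(x,Z(x,s))$. Let
$$\mathcal V=\{\phi\in H^1_0(\hat\Omega)^3:\ \operatorname{div}\phi=0,\ \phi'(\cdot,1)=0\},\qquad b_\phi=\phi_3(\cdot,1).$$
Let $\mathcal H$ be the completion of $\mathcal V$ in the norm $(\|\phi\|_2^2+\|b_\phi\|_2^2)^{1/2}$. Let $\mathcal W=\{\phi\in\mathcal V:b_\phi\in H^n(\Gamma)\}$, with its natural norm.

The Piola transform $\psi=\mathcal P_h\phi$ is defined by
$$\hat\Psi=\int_0^s\phi',\qquad\psi=(\partial_z\Psi,-\operatorname{div}_x\Psi),\qquad\text{that is,}\qquad\hat\psi=\Big(\frac{\phi'}J,\ \phi_3+\frac{\phi'\cdot\nabla_xZ}J\Big).\tag{1.8}$$
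If $h\in W^{2,4}(\Gamma)$ and $0<h<1$, it maps $\mathcal V$ isomorphically onto the solenoidal fields in $H^1_0(\Omega)^3$ that are vertical on $\Sigma_h$. There $\psi=b_\phi e_3$. For time-dependent $h$ and $\phi$, and $u\in H^1_0(\Omega)^3$, we have
$$\langle\partial_t\psi,u\rangle=\int_\Omega\partial_t\Psi\cdot(\nabla_xu_3-\partial_zu'),\qquad\widehat{\partial_t\Psi}=\partial_t\hat\Psi-\frac{\phi'\,\partial_tZ}{J}.\tag{1.9}$$

The initial data are assumed to satisfy
$$h^0\in X_\kappa,\quad0<h^0<1,\quad(u^0,\dot h^0)=(\mathcal P_{h^0}v^0,b_{v^0})\ \text{ with }v^0\in\mathcal H,\quad\theta_i^0\in L^1,\quad\theta^0_i\ge\gamma.\tag{1.10}$$
The condition on the velocities says that $u^0\in L^2$ is solenoidal and tangent to the walls, with normal trace $u^0\cdot\nu_{h^0}=\dot h^0\in L^2(\Gamma)$; see Section 5.1.

**Definition 1.1.** We call $(u,\theta_1,\theta_2,h)$ a *bounded energy weak solution* on $[0,T)$ if the following hold on $[0,T']$ for every $T'<T$. Values at time $0$ are those of (1.10).

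(i) $h\in L^\infty(X_\kappa)\cap W^{1,\infty}(L^2)$, $h(0)=h^0$, and $0<h<1$ on $[0,T']\times\Gamma$. The field $u\in L^\infty(L^2(\Omega))\cap L^2(H^1_0(\Omega))$ is solenoidal and equals $\partial_th\,e_3$ on $\Sigma_h$.

(ii) $\theta_i\ge\gamma$, and $\hat\theta_i\in L^\infty(L^1)\cap L^q(L^q)\cap L^p(W^{1,p})$ for all $q<5/3$ and $p<5/4$.

(iii) For $\phi\in L^\infty(\mathcal W)\cap H^1(\mathcal H)$, $\psi=\mathcal P_h\phi$, $b=b_\phi$ and a.e. $t$,
$$\begin{aligned}\Big[\int_\Omega u\cdot\psi+\int_\Gamma\partial_th\,b\Big]_0^t=\int_0^t\Big(&\langle\partial_t\psi,u\rangle+\int_\Gamma\partial_th\,\partial_tb+\int_\Omega u\otimes u:\nabla\psi\\&-\sum_i\int_{\Omega^i}2\mu_i(\theta_i)Du:D\psi-\langle DK_\kappa(h),b\rangle\Big).\end{aligned}\tag{1.11}$$

(iv) Let $\Phi(\theta)=\theta^r/r$ with $0<|r|\le1$, or $\Phi(\theta)=\log\theta$. For $i=1,2$, every smooth $\zeta\ge0$ on $[0,T']\times\overline\Omega$ and a.e. $t$,
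$$\begin{aligned}&\int_0^t\!\!\int_{\Omega^i}\Big(2\mu_i(\theta_i)\Phi'(\theta_i)|Du|^2-k_i\Phi''(\theta_i)|\nabla\theta_i|^2\Big)\zeta\\&\quad\le c_i\Big[\int_{\Omega^i}\Phi(\theta_i)\zeta\Big]_0^t+\lambda\int_0^t\!\!\int_{\Sigma_h}(\theta_i-\theta_{3-i})\Phi'(\theta_i)\zeta\\&\qquad+\int_0^t\!\!\int_{\Omega^i}\Big(k_i\Phi'(\theta_i)\nabla\theta_i\cdot\nabla\zeta-c_i\Phi(\theta_i)(\partial_t\zeta+u\cdot\nabla\zeta)\Big).\end{aligned}\tag{1.12}$$

(v) For a.e. $t$ the total energy
$$\mathbb E_{tot}=\tfrac12\|u\|_2^2+\tfrac12\|\partial_th\|_2^2+K_\kappa(h)+\sum_ic_i\int_{\Omega^i}\theta_i\tag{1.13}$$
equals its initial value.

All terms in (1.11) are finite, because $\partial_th\in L^2(L^4)$ by the trace theorem. The choice $r=1$ in (iv) is the heat inequality of [MS]. The other choices localise their entropy inequalities. Smooth solutions satisfy (1.12) with equality.

**Theorem 1.2 (No contact).** *Assume (1.7) and (1.10), and consider any bounded energy weak solution on $[0,T)$. Suppose that either*

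*(a) $\kappa>0$, or*

*(b) $\kappa=0$ and $M:=\|\nabla^2h\|_{L^\infty((0,T)\times\Gamma)}<\infty$.*

*Then for all $t<T$*
$$\int_\Gamma\Big(\frac1h+\frac1{1-h}\Big)(t)\le e^{C(1+t)^2},\qquad\min_\Gamma\min\{h,1-h\}(t)\ge\exp\big(-e^{C(1+t)^2}\big).\tag{1.14}$$
*The constant $C$ depends only on the constitutive laws, $\gamma$, the initial energy, the initial distance to the walls and, in case (b), on $M$.*

**Theorem 1.3 (Global existence).** *Let $\kappa>0$ and assume (1.7). For all data (1.10) there is a bounded energy weak solution on $[0,\infty)$. It satisfies (1.14) for all $t\ge0$.*

**Remark 1.4 (The role of $\kappa$).** The strain-gradient term dissipates nothing, and the energy bounds alone do not exclude contact. For example, a profile $h=\delta(t)+|x|^2$ requires only a dissipation of order $\dot\delta^2/\delta$, which is integrable for $\delta=(T-t)^2$. Moreover, $3$ is the lowest Sobolev order at which $\int1/h<\infty$ forces positivity. For $s<3$, the profiles $|x|^p$ with $s-1<p<2$ are counterexamples.

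**Remark 1.5 (What is not proved).** For $\kappa=0$ the result is conditional: a contact time must be a blow-up time of the curvature. We do not decide whether such a blow-up occurs. The superconducting case $\lambda=\infty$ and the curved reference surfaces of [MS] are not covered.

### 1.2. Novelty and significance

The no-contact theorems known to us for an elastic structure in a Newtonian fluid assume constant viscosity. Those that are unconditional for large data are two-dimensional [GH, Liu]. Theorems 1.2(a) and 1.3 are three-dimensional, allow large variations of the viscosity, and need neither structural damping nor small data. For the plate (1.6) with $\kappa>0$ they remove the restriction to times before a geometric singularity.

The main new ingredient is Proposition 2.3. It shows that the heat produced by friction controls exactly the part of the viscous stress that the mechanical argument cannot handle. No regularity of the viscosity coefficient is needed.

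### 1.3. Ideas, strategy and further comments

*Why a variable viscosity matters.* The following heuristic is not used in the proofs. Let a neck $h\approx\ell^2+|x-x_0(t)|^2$ slide with speed $U$. The pressure has size $U\ell^{-3}$. For constant viscosity it is odd about $x_0$ and exerts no net force.

If the viscosities on the two sides differ by a relative amount $\varsigma$, a force of size $\varsigma U/\ell$ remains. This is the viscosity wedge of lubrication theory [Cam]. Balancing it against the squeezing drag $\dot\ell/\ell$ gives $|\dot\ell|\sim\varsigma U$, which could close the gap in finite time.

But sliding also heats the neck to $\theta\sim1+U^2/\ell^2$. By (1.7) this forces $\varsigma\lesssim(1+U/\ell)^{-1}$. Hence $|\dot\ell|\lesssim\ell$.

*The thermal estimate.* To make this rigorous we use (1.12) with $\Phi=-\theta^{-a}/a$ and $\zeta=1/h_i$. This bounds the time integral of
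$$\int_{\Omega^i}|\mu_i(\theta_i)-\bar\mu_i|^2\,\frac{|Du|^2}{h_i},$$
essentially by that of $\int_\Gamma|\nabla h|^2/h_i^2$. The same integral is the dual factor in the error that the variable viscosity creates in the momentum equation. An integration by parts bounds it by the curvature times $\int_\Gamma1/h_i$.

*The mechanical estimate.* Following Grandmont and Hillairet [GH], we test with a cubic lubrication profile whose horizontal flux is close to $\nabla h$. Following Liu [Liu], we smooth this flux on a length that depends on the gap, in order to control the inertia of the plate. Our smoothing has the same order as the elastic operator, which makes the leading elastic term exactly non-negative.

An $H^3$ bound misses bounded curvature by a logarithm. We recover it by an inequality of Brezis–Gallouet type [BG] and close with an Osgood argument.

### 1.4. Bibliographical remarks

For rigid bodies in a fluid of constant viscosity, the absence of collisions goes back to Hesla [Hes] and Hillairet [Hil] in two dimensions, and to Hillairet and Takahashi [HT] in three. Collisions in compressible fluids with temperature-dependent viscosity are studied in [NO].

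For a damped beam over a two-dimensional fluid, contact was excluded in [GH] by an estimate for $\int1/h$. This functional is an entropy of the thin-film equation [BF]. For the undamped beam, [CGH] constructs solutions that allow contact and [BR] gives a conditional criterion. Liu [Liu] recently proved that contact does not occur, and his is the closest earlier result.

In three dimensions, a conditional criterion for constant viscosity and a separation result under a bound on the energy are due to Bukal, Kukavica, Li and Muha; see the account in [Liu, Section 1]. With Navier slip, contact can occur [TW].

Sixth-order elastic operators appear in fluid–structure interaction in [Bou] and are discussed in [CGM]. Our treatment of the temperature in Section 5 follows [BoG, BFM]. Testing a supersolution with negative powers is classical [Mos].

### 1.5. The structure of the paper

Section 2 contains the geometric lemmas and the thermal estimate. Section 3 constructs the smoothed flux. Section 4 proves Theorem 1.2, and Section 5 proves Theorem 1.3. A weighted elliptic estimate is deferred to the appendix.

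## 2. Geometry of a thin gap and some key lemmas

In Sections 2–4 we fix a solution as in Theorem 1.2. Constants have the dependence stated there. In particular, they do not depend on $T$ or on the size of the gap at positive times. Set
$$m=h(1-h),\qquad\delta=\min_\Gamma m,\qquad E=\int_\Gamma\frac1m=\sum_i\int_\Gamma\frac1{h_i}\ge4,\qquad A=\|\nabla u\|_{L^2(\Omega)}^2 .$$

Take $r=1$ and $\zeta=1$ in (1.12), sum over $i$, and use conservation of (1.13). This gives the mechanical energy inequality. Since $2\|Du\|_2^2=A$, we obtain
$$\operatorname*{ess\,sup}_{t<T}\big(\|u\|_2+\|\partial_th\|_2+\|h\|_{X_\kappa}\big)+\int_0^TA\le C.\tag{2.1}$$
The function $h$ is continuous in time with values in $C^1(\Gamma)$, so the bound on $h$ holds at every time.

For $0<r\le1$ define
$$L(r)=(1-\log r)^{1/2}\ \text{ in case (a)},\qquad L(r)=1\ \text{ in case (b)}.$$
Then $L\ge1$ is non-increasing, $rL(r)\le1$ is increasing, and $L(r)^4\le C/r$.

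### 2.1. The shape of the plate

**Lemma 2.1.** *At every time, and for $0<|y|\le1$,*
$$|\nabla h(x+y)-\nabla h(x)|\le C|y|L(|y|),\tag{2.2}$$
$$|\nabla h|^2\le CmL(m),\tag{2.3}$$
$$L(\delta)\le CE,\qquad\log(1/\delta)\le CE^2.\tag{2.4}$$

*Proof.* In case (b), (2.2) is clear. In case (a), Fourier series and Cauchy–Schwarz bound its left side by
$$C\|h\|_{H^3}\Big(\sum_{k\ne0}|k|^{-4}\min\{1,|k|^2|y|^2\}\Big)^{1/2}\le C|y|L(|y|).$$

Given $x$, choose $i$ with $h_i(x)\le\frac12$, so that $h_i(x)\le2m(x)$. Positivity of $h_i$ and (2.2) give
$$0\le2m(x)-r|\nabla h(x)|+Cr^2L(r)\qquad(0<r\le1).$$
Take $r=(m/L(m))^{1/2}$. Since $r\ge m$, we have $L(r)\le L(m)$, and (2.3) follows.

The minimum of $m$ is attained at an extremum $x_0$ of $h$. Thus $m(x_0+y)\le C|y|^2L(|y|)$ for $\sqrt\delta\le|y|\le\frac12$, and
$$CE\ge\int_{\sqrt\delta}^{1/2}\frac{dr}{rL(r)}.$$
The integral equals $2L(\sqrt\delta)-2L(\frac12)$ in case (a) and $\log(1/(2\sqrt\delta))$ in case (b). This proves (2.4). ∎

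### 2.2. Consequences of the fluid dissipation

Let $Q_i(x)$ be the integral of $u'$ over the vertical column of $\Omega^i$ above $x$. The next facts are elementary; compare [GH, Liu].

**Lemma 2.2.** *For a.e. $t$ and all $f\in H^1(\Gamma)$,*
$$\int_\Gamma\partial_th_i\,f=\int_\Gamma Q_i\cdot\nabla f,\tag{2.5}$$
$$\int_\Gamma\frac{|\partial_th|^2}m+\int_\Gamma\frac{|Q_i|^2}{h_i^3}+\int_{\Omega^i}\frac{|u|^2}{h_i^2}\le CA.\tag{2.6}$$
*For $f\in L^2(\Gamma)$,*
$$\int_\Omega|u|^2|f|\le C\sqrt A\,\|f\|_{L^2(\Gamma)}.\tag{2.7}$$
*For $\psi\in\mathcal P_h\mathcal V$,*
$$2\int_{\Omega^i}Du:D\psi=\int_{\Omega^i}\nabla u:\nabla\psi.\tag{2.8}$$

*Proof.* Identity (2.5) is the divergence theorem for $fu$ on $\Omega^i$. The velocity vanishes at the wall end of each column. Hence $|u|^2\le h_i\int|\partial_zu|^2dz$ throughout the column, including on the plate. This gives (2.6).

For (2.7), apply Ladyzhenskaya's inequality $\|u\|_{L^4(\Gamma)}^2\le C\|u\|_{L^2(\Gamma)}\|u\|_{H^1(\Gamma)}$ on horizontal slices. Then integrate in $z$ and use (2.1).

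Both fields in (2.8) are solenoidal, so the difference of the integrands is
$$\sum_{j\ne k}(\partial_ju_k\,\partial_k\psi_j-\partial_ku_k\,\partial_j\psi_j).$$
In each summand one of $u_k,\psi_j$ is a horizontal component and therefore lies in $H^1_0(\Omega^i)$. So each summand has integral zero. ∎

### 2.3. The heat produced in a thin gap

Define
$$\mathcal N=\sum_i\int_{\Omega^i}\frac{|Du|^2}{h_i\,\theta_i^{1+a}}.$$

**Proposition 2.3.** *For all $t<T$,*
$$\int_0^t\mathcal N\le C+C\int_0^t\Big(E+\sum_i\int_\Gamma\frac{|\nabla h|^2}{h_i^2}\Big).\tag{2.9}$$

*Proof.* Use (1.12) with $\Phi(\theta)=-\theta^{-a}/a$ and $\zeta=1/h_i$. On $[0,T']$ the functions $\zeta$ and $\nabla\zeta$ are continuous and $\partial_t\zeta\in L^\infty(L^2)$. Since $\Phi$ is bounded on $[\gamma,\infty)$, this choice is justified by mollification.

The left side of (1.12) is
$$\int_0^t\!\!\int_{\Omega^i}\Big(2\mu_i\theta_i^{-1-a}|Du|^2+k_i(1+a)\theta_i^{-2-a}|\nabla\theta_i|^2\Big)\zeta .$$
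We estimate the terms on the right.

The endpoint terms are bounded because $\int_{\Omega^i}\zeta=1$.

Since $\theta_{3-i}>0$ and $|\nabla h|\le C$, the heat exchange satisfies
$$\lambda\int_{\Sigma_h}(\theta_i-\theta_{3-i})\theta_i^{-1-a}\zeta\le\lambda\gamma^{-a}\int_{\Sigma_h}\zeta\le CE .$$

By (2.6), the transport terms satisfy
$$\int_{\Omega^i}\big(|\partial_t\zeta|+|u\cdot\nabla\zeta|\big)\le\int_\Gamma\frac{|\partial_th|}{h_i}+\int_{\Omega^i}\frac{|u||\nabla h|}{h_i^2}\le C\sqrt{AE}.$$

For the conduction term, Young's inequality gives
$$\theta_i^{-1-a}|\nabla\theta_i||\nabla\zeta|\le\theta_i^{-2-a}|\nabla\theta_i|^2\zeta+\gamma^{-a}\frac{|\nabla\zeta|^2}\zeta .$$
The first summand is absorbed on the left. The second has integral $\gamma^{-a}\int_\Gamma|\nabla h|^2/h_i^2$ over $\Omega^i$.

Summing over $i$ and using (2.1) gives (2.9) for a.e. $t$, and by monotone convergence for all $t$. ∎

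## 3. A smoothed slope

Let $\sigma$ be the absolute constant of Lemma 6.1, and put
$$\rho=\varepsilon m^{3/4},\qquad V=\rho^{-2n}.$$
By (2.3), $|\nabla\rho|\le C\varepsilon m^{1/4}L(m)^{1/2}\le C\varepsilon$. We fix $\varepsilon\in(0,1]$ so that $\rho\le\sigma$ and $|\nabla\rho|\le\sigma$. From now on constants may depend on $\varepsilon$. Note that $V\ge m^{-3}$, and that $L(\rho)$ and $L(m)$ are comparable.

At each time let $g\in H^{2n}(\Gamma)^2$ be the unique solution of
$$(-\Delta)^ng+V(g-\nabla h)=0.\tag{3.1}$$
Define
$$w=g-\nabla h,\qquad\mathcal D=\int_\Gamma\big(|\nabla^ng|^2+V|w|^2\big),\qquad Y=\sum_i\int_\Gamma\frac{|g|^2+|\nabla h|^2}{h_i^2}.$$

### 3.1. Estimates at a fixed time

**Lemma 3.1.** *At every time,*
$$\langle DK_\kappa(h),-\operatorname{div}g\rangle\ge c\,\mathcal D-C,\tag{3.2}$$
$$|w|\le C\sqrt m,\qquad|g|^2\le CmL(m),\qquad|\nabla g|\le CL(m),\tag{3.3}$$
$$\|\nabla g\|_\infty\le C\sqrt{\log E}+C\sqrt{\mathcal D}/E,\tag{3.4}$$
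$$Y\le CE\sqrt{\log E}+C\sqrt{\mathcal D}.\tag{3.5}$$

*Proof of (3.2).* Multiplying (3.1) by $w$ gives $\int_\Gamma(-\Delta)^ng\cdot\nabla h=\mathcal D$. So the highest-order part of the left side of (3.2) equals $\kappa\mathcal D$ in case (a) and $\alpha\mathcal D$ in case (b). By (2.1) and Poincaré's inequality, the remaining parts are bounded by $C\|\nabla^ng\|_2\le C\sqrt{\mathcal D}$.

*Proof of (3.3).* Fix $x_0$ and write $\rho_0=\rho(x_0)$ and $d=\operatorname{dist}(\cdot,x_0)$. The function $v=g-\nabla h(x_0)$ solves
$$(-\Delta)^nv+Vv=V\big(\nabla h-\nabla h(x_0)\big).$$
By (2.2),
$$|\nabla h-\nabla h(x_0)|\le C(\rho_0+d)L(\rho_0).$$
The weight $\omega=(\rho_0+\sigma d)^{-3}$ is admissible in Lemma 6.1, because $\rho\le\rho_0+\sigma d$. That lemma yields
$$\|\omega v\|_2\le C\|\omega(\nabla h-\nabla h(x_0))\|_2\le CL(\rho_0)/\rho_0 .$$
Hence $\|v\|_{L^2(B(x_0,\rho_0))}\le C\rho_0^2L(\rho_0)$. On this ball,
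$$|\Delta^nv|\le C\rho_0^{-2n}\big(|v|+\rho_0L(\rho_0)\big).$$
Rescale to the unit ball, and use the interior $H^{2n}$ estimate and the embedding $H^{2n}\subset C^1$. We get
$$|w(x_0)|+\rho_0|\nabla g(x_0)|\le C\rho_0L(\rho_0).$$
Since $\rho L(\rho)\le C\sqrt m$, this and (2.3) prove (3.3).

*Proof of (3.4).* In case (b) this follows from (3.3). In case (a) put $r=E^{-2}$, so that $L(r)\le C\sqrt{\log E}$. At points with $\rho(x)\ge r$, (3.3) gives $|\nabla g(x)|\le CL(r)$.

If $\rho(x)<r$, then $\rho\le2r$ on $B(x,r)$. With a standard mollifier $\eta_r$, write
$$\nabla g=(\nabla g-\eta_r*\nabla g)+\nabla(\eta_r*\nabla h)+\nabla(\eta_r*w).$$
At $x$, the first term is at most $Cr^{1/2}\|\nabla^3g\|_2$, by the embedding $H^2\subset C^{1/2}$. The second is at most $CL(r)$, by (2.2). The third is at most
$$Cr^{-2}\|w\|_{L^2(B(x,r))}\le Cr^{-2}(2r)^3\sqrt{\mathcal D}.$$
This proves (3.4).

*Proof of (3.5).* We have $|g|^2+|\nabla h|^2=2g\cdot\nabla h+|w|^2$. Integration by parts gives
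$$\Big|\int_\Gamma\frac{g\cdot\nabla h}{h_i^2}\Big|=\Big|\int_\Gamma\frac{\operatorname{div}g}{h_i}\Big|\le CE\|\nabla g\|_\infty .$$
Also, by (3.3),
$$\int_\Gamma\frac{|w|^2}{m^2}\le C\int_\Gamma\frac{|w|}{m^{3/2}}\le C\sqrt{\mathcal D}.$$
Now apply (3.4). ∎

### 3.2. The time derivative

**Lemma 3.2.** *For every $T'<T$ we have $g\in L^\infty(0,T';H^{2n})\cap W^{1,\infty}(0,T';H^n)$. For a.e. $t$,*
$$\|\partial_tg\|_2\le C\sqrt{AE},\qquad\Big|\int_\Gamma\partial_th\,\operatorname{div}\partial_tg\Big|\le CA\sqrt E.\tag{3.6}$$

*Proof.* Write $V=\mathsf V(h)$, where $\mathsf V$ is smooth on $(0,1)$. Then $V\nabla h=\nabla\Theta(h)$ with $\Theta'=\mathsf V$. On $[0,T']$ the values of $h$ stay in a compact subset of $(0,1)$, so $g$ is bounded in $H^{2n}$.

Subtracting (3.1) at two times gives $\|g(t)-g(t')\|_{H^n}\le C_{T'}\|h(t)-h(t')\|_2$. This proves the stated regularity, and
$$(-\Delta)^n\partial_tg+V\partial_tg=\nabla(V\partial_th)-\mathsf V'(h)\,\partial_th\,g=:F.$$

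We claim that for all $f\in H^1(\Gamma)$
$$\Big|\int_\Gamma\partial_th\,f\Big|\le C\sqrt A\,\big(\|\rho f\|_2+\|\rho^2\nabla f\|_2\big).\tag{3.7}$$
Choose a smooth $\vartheta$ that equals $1$ on $[0,\frac13]$ and $0$ on $[\frac23,1]$. Put $\vartheta_1=\vartheta(h)$ and $\vartheta_2=1-\vartheta_1$. On the support of $\vartheta_i$ we have $h_i^{3/2}\le C\rho^2$. By (2.5) and (2.6), the left side of (3.7) is at most
$$\sum_i\int_\Gamma|Q_i||\nabla(\vartheta_if)|\le C\sqrt A\,\big\|\rho^2(|f|+|\nabla f|)\big\|_2 .$$
This proves the claim.

Let $\varphi\in H^n(\Gamma)^2$. Apply (3.7) to $f=V\operatorname{div}\varphi$, using $|\nabla V|\le CV/\rho$. This gives
$$|\langle\nabla(V\partial_th),\varphi\rangle|\le C\sqrt A\,\big(\|\rho V\nabla\varphi\|_2+\|\rho^2V\nabla^2\varphi\|_2\big).$$
Next, $|\mathsf V'(h)|\le CV/m$. By (3.3), (2.6) and (2.4),
$$\int_\Gamma|\mathsf V'(h)\,\partial_th\,g\cdot\varphi|\le C\sqrt{L(\delta)}\,\Big\|\frac{\partial_th}{\sqrt m}\Big\|_2\|V\varphi\|_2\le C\sqrt{AE}\,\|V\varphi\|_2 .$$
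Lemma 6.1 with $\omega=1$ therefore yields
$$\sum_{j\le n}\|\rho^j\nabla^j\partial_tg\|_2\le C\sqrt{AE}.$$
This contains the first estimate in (3.6). The second follows from (3.7) with $f=\operatorname{div}\partial_tg$. ∎

## 4. The distance estimate and proof of Theorem 1.2

### 4.1. Construction of the test function

Let $\chi(s)=3s^2-2s^3$ on $[0,1]$, extended to $[0,2]$ by $\chi(2-s)=\chi(s)$. Set
$$\phi=\big(\chi'(s)g,\ -\chi(s)\operatorname{div}g\big),\qquad b=b_\phi=-\operatorname{div}g,\qquad\psi=\mathcal P_h\phi .$$
By Lemma 3.2, $\phi$ is admissible in (1.11).

Put $\xi=z/h_1$ in $\Omega^1$ and $\xi=(1-z)/h_2$ in $\Omega^2$. In what follows the upper sign refers to $i=1$ and the lower sign to $i=2$. Then $\Psi=g\chi(\xi)$, and in $\Omega^i$
$$\psi'=\pm\frac{\chi'(\xi)}{h_i}\,g,\qquad\psi_3=-\chi(\xi)\operatorname{div}g\pm\xi\chi'(\xi)\frac{g\cdot\nabla h}{h_i}.$$
The leading part of $\nabla\psi$ is
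$$\partial_z\psi'=\chi''(\xi)\,g/h_i^2.$$
Let $\mathcal R$ be the matrix formed by all the other entries of $\nabla\psi$. Since $|\nabla h|\le C$,
$$|\mathcal R|\le C\Big(\frac{|\nabla g|}{h_i}+\frac{|g||\nabla h|}{h_i^2}+|\nabla^2g|+\frac{|g||\nabla^2h|}{h_i}\Big).\tag{4.1}$$
Square this and integrate over columns of length $h_i$. Using $|g|^2\le CL(\delta)m$, then (2.4), (3.4) and (3.5), we obtain
$$\|\mathcal R\|_2^2\le C\big(E\|\nabla g\|_\infty^2+L(\delta)Y+\mathcal D+L(\delta)\big)\le C\big(E^2\log E+\mathcal D\big).\tag{4.2}$$

### 4.2. Inertia and convection

Write $P=\int_\Omega u\cdot\psi+\int_\Gamma\partial_th\,b$.

**Lemma 4.1.** *For a.e. $t$,*
$$|P|\le C\sqrt E,\qquad|\langle\partial_t\psi,u\rangle|+\Big|\int_\Gamma\partial_th\,\partial_tb\Big|\le CA\sqrt E,$$
$$\Big|\int_\Omega u\otimes u:\nabla\psi\Big|\le CA+C\sqrt A\,\big(\sqrt E+\sqrt{\mathcal D}\big).$$
*The bound on $P$ also holds at $t=0$.*

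*Proof.* By (3.3),
$$\|\psi\|_2^2+\|b\|_2^2\le C\int_\Gamma\Big(\frac{|g|^2}m+|\nabla g|^2\Big)\le C\int_\Gamma L(m)^2\le CE .$$
With (2.1), this bounds $P$.

Next, $|\partial_t\Psi|\le|\partial_tg|+C|g||\partial_th|/h_i$. By (3.6) and (2.6),
$$\|\partial_t\Psi\|_2^2\le C\|\partial_tg\|_2^2+C\int_\Gamma\frac{|\partial_th|^2}m\le CAE .$$
The second assertion follows from (1.9) and (3.6).

Finally, $g$ is bounded, so (4.1) and Young's inequality give
$$|\nabla\psi|\le C(h_i^{-2}+f),\qquad f=|\nabla g|^2+|\nabla^2g|+|\nabla^2h|^2 .$$
By (3.3), $L(m)^4\le C/m$ and $X_\kappa\subset W^{2,4}$, we have $\|f\|_{L^2(\Gamma)}\le C(\sqrt E+\sqrt{\mathcal D})$. The last assertion follows from (2.6) and (2.7). ∎

### 4.3. The viscous term

Define
$$\mathcal S=6\sum_i\bar\mu_i\int_\Gamma\frac1{h_i}.$$
This quantity is comparable to $E$ and locally Lipschitz in time.

**Lemma 4.2.** *For a.e. $t$,*
$$\Big|\sum_i\int_{\Omega^i}2\mu_i(\theta_i)Du:D\psi-\frac{d\mathcal S}{dt}\Big|\le C(\mathcal N+Y)+C\sqrt A\,\big(E\sqrt{\log E}+\sqrt{\mathcal D}\big).$$

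*Proof.* Split $\mu_i(\theta_i)=\bar\mu_i+(\mu_i(\theta_i)-\bar\mu_i)$.

For the constant part, (2.8) gives
$$2\int_{\Omega^i}Du:D\psi=\int_{\Omega^i}\partial_zu'\cdot\frac{\chi''(\xi)g}{h_i^2}+O\big(\sqrt A\,\|\mathcal R\|_2\big).$$
The field $u'$ vanishes at both ends of each column, and $\chi'''=-12$ on $(0,1)$. Integrating by parts in $z$, the integral on the right becomes
$$\pm12\int_\Gamma\frac{Q_i\cdot g}{h_i^3}=12\int_\Gamma\frac{Q_i\cdot\nabla h_i}{h_i^3}\pm12\int_\Gamma\frac{Q_i\cdot w}{h_i^3}.$$
By (2.5) with $f=h_i^{-2}$, the first term equals $6\frac d{dt}\int_\Gamma1/h_i$. The second is $O(\sqrt{A\mathcal D})$, by (2.6) and $V\ge m^{-3}$.

For the variable part, (1.7) gives
$$\int_{\Omega^i}|\mu_i(\theta_i)-\bar\mu_i||Du||\nabla\psi|\le C\int_{\Omega^i}\frac{|Du|}{\theta_i^{(1+a)/2}h_i^{1/2}}\cdot\frac{|g|}{h_i^{3/2}}+C\sqrt A\,\|\mathcal R\|_2 .$$
Since $\int_{\Omega^i}|g|^2h_i^{-3}=\int_\Gamma|g|^2h_i^{-2}\le Y$, the integral on the right is at most $\sqrt{\mathcal NY}$. It remains to apply (4.2). ∎

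### 4.4. Conclusion and the proof of Theorem 1.2

Insert (3.2) and Lemmas 4.1 and 4.2 into (1.11). For a.e. $t$,
$$\mathcal S(t)+c\int_0^t\mathcal D\le C+C\sqrt{E(t)}+C\int_0^t\Big(1+\mathcal N+Y+A\sqrt E+\sqrt A\,\big(E\sqrt{\log E}+\sqrt{\mathcal D}\big)\Big).$$
Proposition 2.3 and (3.5) give
$$\int_0^t(\mathcal N+Y)\le C+C\int_0^t\big(E\sqrt{\log E}+\sqrt{\mathcal D}\big).$$
By Young's inequality, $\sqrt{E(t)}$ and all terms containing $\sqrt{\mathcal D}$ can be absorbed on the left. The absorbed quantities are finite by Lemma 3.2. Since $E$ is continuous, we obtain for all $t<T$
$$E(t)\le U(t):=C+C\int_0^t(1+A)\,E\sqrt{\log E}.$$
Hence $\frac d{dt}\sqrt{\log U}\le C(1+A)$. By (2.1), $\log E(t)\le C(1+t)^2$. This is the first estimate in (1.14). The second follows from (2.4) and $m\le\min\{h,1-h\}$. ∎

## 5. Approximation and proof of Theorem 1.3

Throughout this section $\kappa>0$. We use a Galerkin scheme in the reference domain. As in [MS], the viscosity is evaluated at an earlier temperature, and all dissipated energy is turned into heat.

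### 5.1. The approximate problem

For $b$ with mean zero, let
$$\mathcal Fb=\big(\chi'\nabla(-\Delta)^{-1}b,\ \chi b\big).$$
If $b\in H^1(\Gamma)$, then $\mathcal Fb\in\mathcal V$ and its trace is $b$.

Choose a linearly independent sequence $(\phi_j)$ made of two families:

- the fields $\mathcal Fb$, where $b$ runs through the non-constant real Fourier modes;
- smooth solenoidal fields, compactly supported in $\hat\Omega\setminus\{s=1\}$, whose span is dense in $\{\phi\in\mathcal V:b_\phi=0\}$.

Writing $\phi=\mathcal Fb_\phi+(\phi-\mathcal Fb_\phi)$ shows that the span of the $\phi_j$ is dense in $\mathcal W$. After mollification in $x$, the same decomposition gives density in $\mathcal V$ and $\mathcal H$. It also shows that $\mathcal H$ contains every solenoidal $L^2$ field that is tangent to $\partial\hat\Omega$ and has $L^2$ normal trace on $\{s=1\}$.

Let $\mathcal V_N=\operatorname{span}\{\phi_1,\dots,\phi_N\}$, with $N$ large. The approximate data are chosen as follows.

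- $h_N(0)$ is the projection of $h^0$ onto the constants and the Fourier modes occurring in $\mathcal V_N$.
- $v_N(0)\in\mathcal V_N$ converges to $v^0$ in $\mathcal H$.
- $\hat\theta_{i,N}(t)=\min\{\hat\theta_i^0,N\}$ for $t\le0$.

We seek $v_N(t)\in\mathcal V_N$, $h_N$ and $\theta_{i,N}$ with
$$\partial_th_N=b_{v_N},\qquad u_N=\mathcal P_{h_N}v_N,\qquad\hat\mu_N(t)=\mu_i\big(\hat\theta_{i,N}(t-1/N)\big).$$
For all $\phi\in\mathcal V_N$ and $\psi=\mathcal P_{h_N}\phi$ we require
$$\int_\Omega\Big((\partial_tu_N+u_N\cdot\nabla u_N)\cdot\psi+2\mu_NDu_N:D\psi\Big)+\int_\Gamma\partial_{tt}h_N\,b_\phi+\langle DK_\kappa(h_N),b_\phi\rangle=0.\tag{5.1}$$
The temperatures solve (1.2), with source $2\mu_N|Du_N|^2$ and the thermal conditions in (1.4)–(1.5).

We solve successively on intervals of length $1/N$. On each of them $\hat\mu_N$ is already known. Then (5.1) is a Carathéodory system of ordinary differential equations. Its mass matrix is the Gram matrix of the inner product
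$$(v,\phi)_h=\int_\Omega\mathcal P_hv\cdot\mathcal P_h\phi+\int_\Gamma b_vb_\phi .$$
The field $u_N$ is Lipschitz in space and time, and $\phi=v_N$ gives the mechanical energy equality. So the solution continues as long as $h_N$ stays away from $0$ and $1$. It satisfies (1.11), with viscosity $\mu_N$, for Lipschitz test functions with values in $\mathcal V_N$.

In the reference domain the heat equations read
$$c_i\Big(\partial_t(J\hat\theta_{i,N})+\operatorname{div}\big(\hat\theta_{i,N}(v_N-\partial_tZ\,e_3)\big)\Big)-k_i\operatorname{div}(\mathbb A\nabla\hat\theta_{i,N})=2J\hat\mu_N|\widehat{Du_N}|^2.\tag{5.2}$$
Here $\mathbb A$ is a uniformly elliptic matrix depending smoothly on $(s,h_N,\nabla h_N)$ in each slab. The drift is tangent to $\{s=0,1,2\}$.

This is a linear parabolic system with Robin coupling, bounded coefficients, bounded data and Lipschitz $J$. It has a unique variational solution in $L^2(H^1)\cap H^1((H^1)^*)$.

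Test with $\min\{\theta_{i,N}-\gamma,0\}$ and sum over $i$. The coupling term has the favourable sign, so $\theta_{i,N}\ge\gamma$. The chain rule now gives (1.12), with $\mu_N$, as an equality. In particular, the total energy is conserved.

### 5.2. Uniform bounds and compactness

Fix $T<\infty$. Let $\delta_*\in(0,\min m(0)]$ be a lower bound for $m$ provided by Theorem 1.2. It is valid for every weak solution with our data on any interval $[0,T_*)\subset[0,T]$.

Let $T_N$ be the first time at which $\min h_N(1-h_N)=\delta_*/2$, or $T_N=T$ if there is no such time in $[0,T]$. On $[0,T_N]$, $h_N$ is bounded in $L^\infty(H^3)\cap W^{1,\infty}(L^2)$. It is therefore equicontinuous with values in $W^{2,4}$.

We pass to subsequences without relabelling. Then $T_N\to T_*>0$. On each $[0,T']$ with $T'<T_*$,
$$h_N\to h\ \text{ in }C(W^{2,4}),\qquad v_N\rightharpoonup^*v\ \text{ in }L^\infty(\mathcal H)\cap L^2(\mathcal V).$$

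*Velocities.* For fixed $j$, (1.11) and (1.9) show that $t\mapsto(v_N,\phi_j)_{h_N}$ is bounded in $W^{1,4/3}(0,T')$. Here we use that $u_N\otimes u_N$ is bounded in $L^{4/3}(L^2)$. So these functions converge uniformly.

The inner products $(\cdot,\cdot)_{h_N(t)}$ are uniformly equivalent to that of $\mathcal H$, and they converge in operator norm. It follows that $v_N(t)\rightharpoonup v(t)$ in $\mathcal H$ for every $t$.

The embeddings $\mathcal V\subset\mathcal H\subset\mathcal V^*$ are compact. Dominated convergence gives $v_N\to v$ in $L^2(\mathcal V^*)$. Ehrling's inequality then gives
$$v_N\to v\ \text{ in }L^2(\mathcal H),\qquad\text{and hence}\qquad\partial_th_N\to\partial_th\ \text{ in }L^2(L^2).\tag{5.3}$$

*Temperatures.* The energy bounds $\hat\theta_{i,N}$ in $L^\infty(L^1)$. Use (1.12) with $0<r<1$ and $\zeta=1$, and sum over $i$. Since
$$(\theta_1-\theta_2)\big(\Phi'(\theta_1)-\Phi'(\theta_2)\big)\le0,$$
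the functions $\hat\theta_{i,N}^{r/2}$ are bounded in $L^2(H^1)$.

As in [BoG], Sobolev's inequality and interpolation bound $\hat\theta_{i,N}$ in $L^q(L^q)$ for $q<5/3$. Hölder's inequality then bounds it in $L^p(W^{1,p})$ for $p<5/4$.

The drift in (5.2) is bounded in $L^3(L^3)$, because $v_N$ is bounded in $L^{10/3}(L^{10/3})$ and $\partial_th_N$ in $L^\infty(L^2)\cap L^2(L^4)$. Consequently $\partial_t(J\hat\theta_{i,N})$ is bounded in $L^1((H^3)^*)$. The Aubin–Lions–Simon lemma [Sim] yields
$$\hat\theta_{i,N}\to\hat\theta_i\quad\text{a.e. and in }L^q(L^q),\qquad q<5/3.$$
The traces on $\{s=1\}$ converge in $L^p(L^p)$ for $1<p<5/4$, by the inequality
$$\|f(\cdot,1)\|_p\le C\|f\|_p^{1-1/p}\|f\|_{W^{1,p}}^{1/p}.$$
The delayed temperatures have the same limit in $L^1(L^1)$. Hence $\hat\mu_N\to\mu_i(\hat\theta_i)$ boundedly and a.e.

### 5.3. Passage to the limit

*Momentum.* Put $u=\mathcal P_hv$. Then $\hat u_N\to\hat u$ in $L^2(L^2)$. Also $\widehat{\nabla u_N}\rightharpoonup\widehat{\nabla u}$ in $L^2(L^2)$, and $\hat u_N\otimes\hat u_N\rightharpoonup\hat u\otimes\hat u$ in $L^{4/3}(L^2)$.

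Suppose that test functions $\phi^N$ converge in $C(\mathcal V)\cap H^1(\mathcal H)$, and that their horizontal components converge uniformly. By (1.8), (1.9) and (5.3), the corresponding $\widehat{\nabla\psi^N}$ converge in $C(L^2)$ and $\widehat{\partial_t\Psi^N}$ converge in $L^2(L^2)$. Thus every term in (1.11) passes to the limit, except possibly the elastic one.

If $\phi^N=\phi$ is a fixed finite combination of the $\phi_j$ with $C^1$ coefficients, the elastic term also converges, by weak convergence in $H^3$. So (1.11) holds for such $\phi$. By density it holds for $\phi\in C^1(\mathcal W)$. Mollification in time and dominated convergence extend it to $L^\infty(\mathcal W)\cap H^1(\mathcal H)$.

*Heat.* The terms on the right of (1.12) converge for a.e. $t$, by Section 5.2. The terms on the left are squares of weakly convergent gradients, multiplied by bounded non-negative coefficients that converge a.e. They are lower semicontinuous. This proves (1.12).

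*Energy.* Let $\bar h=\int_\Gamma h^0$. The function $\phi^N=\mathcal F(h_N-\bar h)$ takes values in $\mathcal V_N$. It converges to $\mathcal F(h-\bar h)$ in the sense described above, and this limit is admissible in (1.11). Comparing the approximate and the limit identities gives
$$\int_0^t\langle DK_\kappa(h_N),h_N\rangle\to\int_0^t\langle DK_\kappa(h),h\rangle .$$
The lower-order parts converge separately, so $\nabla^3h_N\to\nabla^3h$ strongly in $L^2(L^2)$. Every term of (1.13) now converges for a.e. $t$. The initial energies converge as well. Hence the total energy is conserved.

### 5.4. Conclusion and the proof of Theorem 1.3

By a diagonal argument in $T'$, the limit is a bounded energy weak solution on $[0,T_*)$. Theorem 1.2 gives $m\ge\delta_*$ there. By equicontinuity,
$$\min_\Gamma h_N(1-h_N)(T_N)>\delta_*/2$$
for large $N$. Hence $T_N=T$ and $T_*=T$.

The approximate solutions do not depend on $T$. A further diagonal argument as $T\to\infty$ produces a solution on $[0,\infty)$. It satisfies (1.14) by Theorem 1.2. ∎

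## 6. Appendix

The following estimate was used in Lemmas 3.1 and 3.2.

**Lemma 6.1.** *There are absolute constants $\sigma\in(0,\frac1{10}]$ and $C$ with the following property. Let $n\in\{2,3\}$ and let $\rho:\Gamma\to(0,\sigma]$ be $\sigma$-Lipschitz. Let $\omega>0$ be Lipschitz with $|\nabla\omega|\le3\sigma\omega/\rho$. Suppose that $v\in H^n(\Gamma)$ solves $(-\Delta)^nv+\rho^{-2n}v=F$, where*
$$|\langle F,\varphi\rangle|\le\Lambda\sum_{j=0}^n\|\omega^{-1}\rho^{j-2n}\nabla^j\varphi\|_2\qquad\text{for all }\varphi\in H^n(\Gamma).$$
*Then*
$$[v]:=\sum_{j=0}^n\|\omega\rho^j\nabla^jv\|_2\le C\Lambda .$$

*Proof.* Take a maximal disjoint family of balls $B(x_l,\rho(x_l)/10)$. The balls $B(x_l,\rho(x_l)/2)$ cover $\Gamma$, and the balls $B_l=B(x_l,\rho(x_l))$ have bounded overlap. On $B_l$ the functions $\rho$ and $\omega$ are comparable to their values at $x_l$. There is thus a partition of unity $(\eta_l)$ subordinate to $(B_l)$ with $|\nabla^j\eta_l|\le C\rho^{-j}$ for $j\le n$. These constants are independent of $\sigma\le\frac1{10}$.

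Interpolating intermediate derivatives on each $B_l$ and summing gives
$$[v]\le C\big(\|\omega v\|_2+\|\omega\rho^n\nabla^nv\|_2\big).\tag{6.1}$$

Put $W=\omega^2\rho^{2n}$ and $\tilde W=\sum_lW(x_l)\eta_l$. On $B_l$ we have $|W-W(x_l)|\le C\sigma W$. Since $\sum_l\nabla^j\eta_l=0$ for $j\ge1$, it follows for small $\sigma$ that
$$\tfrac12W\le\tilde W\le2W,\qquad|\nabla^j\tilde W|\le C\sigma W\rho^{-j}\quad(1\le j\le n).$$
Test the equation with $\varphi=\tilde Wv$. Leibniz' rule and (6.1) give
$$(c-C\sigma)[v]^2\le\langle F,\tilde Wv\rangle\le C\Lambda[v].$$
Choosing $\sigma$ small completes the proof. ∎
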